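\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[$C^*$-Envelope over Graph Products]{$C^*$-Envelope of Semigroup Dynamical Systems over Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


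\begin{abstract}
We compute the $C^*$-envelope of the isometric semicrossed product of an injective semigroup dynamical system with hereditary ranges, for a class of graph products of Ore semigroups that contains all abelian cancellative semigroups and all right-angled Artin monoids. The envelope is obtained by imposing the covariance relation at exactly those vertices that lie outside an explicit subgraph, generated by the induced cycles of length at least four. It is the usual crossed product if and only if the graph is chordal. For a direct product of two non-abelian free semigroups, the Shilov ideal in the universal $C^*$-algebra of isometric right covariant representations is zero.
\end{abstract}

\maketitle

\section{Introduction}

Let a semigroup $P$ act on a unital $C^*$-algebra $\cA$ by $*$-endomorphisms $\alpha_p$. There are two natural ways to link a representation $\pi$ of $\cA$ with an isometric representation $V$ of $P$. The covariance relation
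\[V_p\pi(a)V_p^*=\pi(\alpha_p(a))\]
defines a universal $C^*$-algebra $\cA\rtimes^*_\alpha P$ \cite{LR1996, Murphy1996}. The weaker right covariance relation
\[V_p\pi(a)=\pi(\alpha_p(a))V_p\]
defines a universal non-self-adjoint algebra $\cA\rtimes^{iso}_\alpha P$. The $C^*$-envelope \cite{Arveson1969, Hamana1979} of the latter records which relations involving adjoints can be achieved by dilation.

Extending work of Wiart \cite{Wiart2016}, B.~Li \cite[Theorem 5.1]{Li2020} proved that
\begin{equation}\label{eq.Li}
C^*_{env}(\cA\rtimes^{iso}_\alpha P)=\cA\rtimes^*_\alpha P
\end{equation}
when $P$ is abelian and cancellative, each $\alpha_p$ is injective with hereditary range, and the projections $\alpha_p(1)$ commute. For Ore semigroups, Davidson, Fuller and Kakariadis \cite{DFK2017} had identified the envelope with a full corner of a group crossed product, with no restriction on the endomorphisms (see also \cite[Theorems 4.11 and 4.12]{DFKsurvey}). Together with Laca's corner theorem \cite{Laca2000}, this gives \eqref{eq.Li} for injective actions of Ore semigroups. The memoir \cite{DFK2017} also treats contractive representations of free semigroups. Beyond these cases, dilation theorems are known for right LCM dynamical systems \cite{LacaLi2022} and for algebras defined by the regular representation \cite{Sehnem2022, Chakraborty2026}. They concern different classes of representations and do not determine the envelope of $\cA\rtimes^{iso}_\alpha P$.

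In this paper we compute the envelope for graph products, where \eqref{eq.Li} usually fails. A \emph{hole} in a graph $\Gamma$ is an induced cycle of length at least four. The \emph{core} $N(\Gamma)$ is the smallest set of vertices that contains every hole and contains, with each of its vertices, any two non-adjacent neighbours of that vertex. Let $P$ be a graph product of Ore semigroups $P_v$, $v\in\Gamma$, and assume that the $P_v$ in the core are not groups and have amenable groups of fractions. Our main result (Theorem \ref{thm.main}) is that, for every injective system with hereditary ranges, $C^*_{env}(\cA\rtimes^{iso}_\alpha P)$ is the universal $C^*$-algebra for the isometric right covariant representations that satisfy
\[V_pV_p^*=\pi(\alpha_p(1))\qquad\text{for } p\in P_v,\ v\notin N(\Gamma).\]
No other relation holds. Li's theorem is contained in the case of a single vertex, and we do not need the projections $\alpha_p(1)$ to commute. The theorem covers every right-angled Artin monoid. For $P=\mathbb{F}_2^+\times\mathbb{F}_2^+$ and $\cA=\mathbb{C}$, it says that the envelope is the universal $C^*$-algebra of isometric representations of $P$, rather than $C^*(\mathbb{F}_2\times\mathbb{F}_2)$.

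The proof in \cite{Li2020} determines the maximal representations in the sense of Dritschel and McCullough \cite{DM2005}. We do not describe them here. We show instead that a representation satisfying the relations above can be perturbed slightly, on a larger space, so that it almost reduces every dilation. That cycles obstruct dilations is familiar from Op\v{e}la's extension \cite{Opela2006} of Parrott's example \cite{Parrott1970} to contractions commuting according to a graph. Our task is to produce such obstructions arbitrarily close to a given representation and to spread them through the core.

Section \ref{sec.dym} introduces the semigroups and the core. In Section \ref{sec.rep} we show that every representation extends to one that is covariant outside the core (Proposition \ref{prop.cover}). Section \ref{sec.diln} sets up the perturbation argument, and Section \ref{sec.main} proves the main result. It follows that, for each system covered by the theorem, \eqref{eq.Li} and hyperrigidity are both equivalent to chordality of $\Gamma$ (Corollary \ref{cor.chordal}). Section \ref{sec.ex} gives examples and shows that none of the hypotheses can simply be omitted. In particular, for a general subsemigroup of a group, the envelope is not obtained by imposing covariance on any subset of $P$.

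\section{Semigroup Dynamical Systems over Graph Products}\label{sec.dym}

All semigroups have an identity $e$. An \emph{Ore semigroup} is a cancellative semigroup $R$ with $Rp\cap Rq\neq\emptyset$ for all $p,q\in R$. Equivalently, $R$ embeds in a group of the form $R^{-1}R$. Abelian cancellative semigroups are Ore, and so are finite direct products of Ore semigroups. In a cancellative semigroup, if $t$ is not invertible then neither is any $qt$.

Let $\Gamma$ be a simple graph, possibly infinite. We identify a set of vertices with the subgraph it induces. The link $\lk(v)$ is the set of neighbours of $v$, and the star is $\st(v)=\lk(v)\cup\{v\}$. Cliques may be empty, and non-adjacent vertices are understood to be distinct. For each $v\in\Gamma$ fix an Ore semigroup $P_v$, and put $G_v=P_v^{-1}P_v$. The \emph{graph product} $P=P_\Gamma$ is the free product of the $P_v$, modulo the relations that $P_v$ commutes with $P_w$ when $v,w$ are adjacent. We write $P_*=\bigcup_vP_v$, and $\rho_v:P\to P_v$ for the retraction that kills the other vertex semigroups.

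We use the normal form theorem \cite{Green1990, FK2009}: every word can be reduced by shuffling commuting syllables and merging syllables of the same vertex, and two reduced words represent the same element exactly when they differ by shuffles. In particular $P_\Lambda\subset P_\Gamma\subset G_\Gamma$ for $\Lambda\subset\Gamma$, where $G_\Gamma$ is the graph product of the $G_v$.

\begin{lemma}\label{lm.normal}
For $\Lambda\subset\Gamma$, let $\Sigma_\Lambda$ be the set of $g\in P$ having no reduced word that ends in a syllable from $\Lambda$.
\begin{enumerate}
\item Each $p\in P$ is uniquely $gr$ with $g\in\Sigma_\Lambda$ and $r\in P_\Lambda$. If $p\in P_\Delta$, then $g\in P_\Delta$ and $r\in P_{\Delta\cap\Lambda}$.
\item For $q\in P$, the map $g\mapsto g'$ on $\Sigma_\Lambda$ defined by $qg\in g'P_\Lambda$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Shuffle syllables from $\Lambda$ to the right for as long as possible. This gives the factorization. If $g\in\Sigma_\Lambda$ and $e\neq x\in G_\Lambda$, then reduced words for $g$ and $x$ concatenate to a reduced word, so $gx\notin\Sigma_\Lambda$. Thus the elements of $\Sigma_\Lambda$ lie in distinct left cosets of $G_\Lambda$, which gives uniqueness and (2).
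\end{proof}

\begin{definition}
A set of vertices is \emph{closed} if, whenever it contains $c$, it contains any two non-adjacent neighbours of $c$. The \emph{core} $N(\Gamma)$ is the smallest closed set containing all holes. We write $N=N(\Gamma)$ and $S=\Gamma\setminus N$.
\end{definition}

A graph without holes is called \emph{chordal}. Thus $S$ is always chordal, and $N=\emptyset$ if and only if $\Gamma$ is chordal. Clearly $N(\Gamma_0)\subset N(\Gamma)$ for $\Gamma_0\subset\Gamma$.

\begin{lemma}\label{lm.core}
\begin{enumerate}
\item Let $D$ be a connected component of $N$, and let $Q$ be the set of vertices outside $D$ with a neighbour in $D$. Then $Q$ is a clique in $S$, every vertex of $Q$ is adjacent to every vertex of $D$, and $N(D)=D$.
\item Every finite set of vertices lies in a finite $\Gamma_0$ with $N(\Gamma_0)=N\cap\Gamma_0$.
\item If $N=\Gamma$ and $\st(z)=\st(w)$ with $z\neq w$, then $N(\Gamma\setminus\{z\})=\Gamma\setminus\{z\}$.
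\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\in Q$. Then $z\notin N$, since $D$ is a component. So if $z$ is adjacent to $c\in D$, it is adjacent to all other neighbours of $c$. By connectedness it is adjacent to all of $D$, and hence to the rest of $Q$. The set $N(D)\cup(N\setminus D)$ is closed and contains all holes, so $N(D)=D$.

(2) The union of the finite sets $\Delta$ with $N(\Delta)=\Delta$ contains all holes and is closed, so it equals $N$. For each core vertex of the given finite set, adjoin one such $\Delta$ containing it.

(3) The map $\Gamma\to\Gamma\setminus\{z\}$ that replaces $z$ by $w$ preserves holes and induced paths on three vertices, since none of these contains both $z$ and $w$. Hence the preimage of $N(\Gamma\setminus\{z\})$ is closed and contains all holes.
\end{proof}

Until Section \ref{sec.ex}, \textbf{$\cA$ is a non-zero unital $C^*$-algebra and $\alpha$ is an action of $P$ by injective $*$-endomorphisms with hereditary ranges}. Put $1_p=\alpha_p(1)$, and note that $1_{pq}\leq 1_p$. We have $\alpha_p(\cA)=1_p\cA1_p$ by \cite[Lemma 4.1]{Murphy1996}. As in \cite{Li2020}, define the unital completely positive map
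\[\alpha_{p^{-1}}(a)=\alpha_p^{-1}(1_pa1_p).\]

\section{Representations and Their Extensions}\label{sec.rep}

\begin{definition}
For $\Lambda\subset\Gamma$, a \emph{$\Lambda$-module} is an isometric right covariant representation of $(\cA,P_\Lambda,\alpha)$. That is, it is a Hilbert space $H$ with a unital $*$-representation of $\cA$, which we suppress from the notation, and a unital isometric representation $V=V^H$ of $P_\Lambda$, such that $V_pa=\alpha_p(a)V_p$. A \emph{module} is a $\Gamma$-module. For $T\subset\Lambda$, we call $H$ \emph{$T$-covariant} if $V_pV_p^*=1_p$ for all $p\in P_T$.
\end{definition}

It suffices to check covariance on the vertex semigroups. A \emph{$\Lambda$-submodule} is a closed subspace invariant under $\cA$ and $P_\Lambda$, and a \emph{$\Lambda$-summand} is one that reduces them. If $H$ is a submodule of $L$, we call $L$ an \emph{extension} of $H$. We write $H|_\Lambda$ for the restriction of a module to $\Lambda$. Hilbert space ultraproducts of modules are modules.

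In every module,
\begin{equation}\label{eq.basic}
V_p=1_pV_p,\qquad 1_paV_p=V_p\alpha_{p^{-1}}(a),\qquad V_p^*aV_p=\alpha_{p^{-1}}(a).
\end{equation}
A $T$-covariant submodule $H\subset L$ is a $T$-summand, because $H=V_pH\oplus(1-1_p)H$ is invariant under $(V_p^L)^*$ for $p\in P_T$.

\begin{definition}
For $T\subset\Gamma$, let $\cA\rtimes^T_\alpha P$ be the universal $C^*$-algebra for $T$-covariant modules. Thus $\cA\rtimes^\Gamma_\alpha P=\cA\rtimes^*_\alpha P$. The algebra $\cA\rtimes^{iso}_\alpha P$ is the closed span of the elements $aV_p$ in $\cA\rtimes^\emptyset_\alpha P$.
\end{definition}

We need three constructions. The first is induction.

\begin{lemma}\label{lm.ind}
Every $\Lambda$-module $F$ is a $\Lambda$-summand of a module
\[\Ind_\Lambda^\Gamma F=\bigoplus_{g\in\Sigma_\Lambda}F_g,\qquad F_e=F,\quad F_g=\overline{\cA V_gF}.\]
\end{lemma}

Here and below, a bar denotes the closed linear span.

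\begin{proof}
Let $j_g:F\to F_g$ be the minimal Stinespring dilation of $a\mapsto\alpha_{g^{-1}}(a)\in\cB(F)$. Expanding $\|\alpha_g(a)j_gh-j_gah\|^2$ shows that $j_ga=\alpha_g(a)j_g$. For $p=gr$ as in Lemma \ref{lm.normal}, put $j_p=j_gV_r$. Then $j_pa=\alpha_p(a)j_p$, and so $j_p^*aj_p=\alpha_{p^{-1}}(a)$. Define
\[V_q(aj_gh)=\alpha_q(a)j_{qg}h.\]
This is isometric on $F_g$, since $\alpha_{(qg)^{-1}}\circ\alpha_q=\alpha_{g^{-1}}$. It sends different summands into different summands by Lemma \ref{lm.normal}(2), so it is an isometry. The defining formula remains valid with any $p\in P$ in place of $g$, so $V$ is multiplicative, and it is clearly right covariant. For $q\in P_\Lambda$, the operator $V_q$ acts on $F_e$ in the given way and preserves $F_e^\perp$.
\end{proof}

For a closed $\cA$-invariant subspace $E\subset F$, put $E_g=\overline{\cA V_gE}$. By \eqref{eq.basic}, the operation $E\mapsto E_g$ preserves orthogonal direct sums. If $E$ is a $\Lambda$-submodule, then $\Ind E=\bigoplus_gE_g$ is a submodule of $\Ind F$. Let $\Sigma_\Lambda^+$ consist of those $g\in\Sigma_\Lambda$ for which $\rho_v(g)$ is non-invertible for some $v\notin\Lambda$. Then
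\[\Ind^+F=\bigoplus_{g\in\Sigma_\Lambda^+}F_g\]
is a submodule orthogonal to $F$. It contains $V_tF$ whenever $t\in P_v$ is non-invertible and $v\notin\Lambda$.

The second construction is the usual back-and-forth argument for amalgamated free products.

\begin{lemma}\label{lm.glue}
Suppose that $\Gamma=\Gamma_1\cup\Gamma_2$, that every edge lies in $\Gamma_1$ or in $\Gamma_2$, and that $\Lambda=\Gamma_1\cap\Gamma_2$. For $i=1,2$ let $L_i$ be a $\Gamma_i$-module, and let the $\Lambda$-module $F_0$ be a $\Lambda$-summand of both. Then there is a module containing each $L_i$ as a $\Gamma_i$-summand, with the two copies of $F_0$ identified.
\end{lemma}

\begin{proof}
Write $L_1=F_0\oplus F_1$ and $L_2=F_{-1}\oplus F_0$. Define $\Lambda$-modules $F_n$ recursively by
\[F_1\oplus F_2=\Ind_\Lambda^{\Gamma_2}F_1,\qquad F_2\oplus F_3=\Ind_\Lambda^{\Gamma_1}F_2,\quad\dots,\]
and likewise $F_{-2}\oplus F_{-1}=\Ind_\Lambda^{\Gamma_1}F_{-1}$, and so on. Then $F_n\oplus F_{n+1}$ is a $\Gamma_1$-module for even $n$ and a $\Gamma_2$-module for odd $n$. The two resulting structures on $\bigoplus_{n\in\mathbb{Z}}F_n$ agree on $\cA$ and $P_\Lambda$, so they define a module.
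\end{proof}

The third is the direct limit used in \cite{Laca2000, DFK2017}. We recall it because we need its explicit form.

\begin{lemma}\label{lm.ore}
Let $Q$ be a finite clique, let every vertex of $D\subset\Gamma\setminus Q$ be adjacent to all of $Q$, and let $H$ be a $(Q\cup D)$-module. Then $H$ has a $Q$-covariant extension $\tilde H$ in which $\bigcup_{r\in P_Q}V_r^*H$ is dense. Every $Q$-covariant $Q$-module extending $H|_Q$ contains $\tilde H|_Q$ as a summand.
\end{lemma}

\begin{proof}
The semigroup $P_Q$ is directed by $r\leq sr$. Let $\tilde H$ be the direct limit of the spaces $1_rH$ under the isometries $V_s:1_rH\to1_{sr}H$, with canonical isometries $J_r:1_rH\to\tilde H$. For $a\in\cA$, $p\in P_Q$ and $q\in P_D$, set
\begin{equation}\label{eq.limit}
aJ_rh=J_r\alpha_r(a)h,\qquad V_pJ_{rp}h=J_rh,\qquad V_qJ_rh=J_rV_qh.
\end{equation}
These formulas respect $J_{sr}V_s=J_r$, and $P_Qp$ is cofinal. Hence they define a $(Q\cup D)$-module extending $H=J_eH$. The range of $V_p$ is the closure of $\bigcup_rJ_r1_{rp}H$, which is $1_p\tilde H$. Also $J_r=V_r^*$ on $1_rH$.

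In any $Q$-covariant extension of $H|_Q$, the restrictions of $V_r^*$ to $1_rH$ are compatible isometries satisfying the first two formulas of \eqref{eq.limit}. They embed $\tilde H|_Q$ as a covariant submodule, hence as a summand.
\end{proof}

\begin{proposition}\label{prop.cover}
Every module has an $S$-covariant extension.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is finite. By Dirac's theorem \cite{Dirac1961}, every non-empty finite chordal graph has a vertex whose link is a clique. By this and Lemma \ref{lm.core}(1), we can build $\Gamma$ from the empty graph by adding the vertices of $S$ one at a time, and then the components of $N$ one at a time, in the following way. At each step a set $D$ is added to a graph $\Gamma'$, and all vertices of $D$ have the same set of neighbours in $\Gamma'$, which is a clique $Q\subset S$.

Assume that $\Gamma'$-modules have $(S\cap\Gamma')$-covariant extensions, and let $H$ be a $(\Gamma'\cup D)$-module. Let $L_1$ be such an extension of $H|_{\Gamma'}$, and let $\tilde H$ be the $Q$-covariant extension of $H|_{Q\cup D}$ from Lemma \ref{lm.ore}. If $D$ is a component of $N$, put $L_2=\tilde H$. If $D$ is a vertex of $S$, then $Q\cup D$ is a clique, and we let $L_2$ be a $(Q\cup D)$-covariant extension of $\tilde H$. In both cases $\tilde H|_Q$ is a $Q$-summand of $L_1$ and of $L_2$. Lemma \ref{lm.glue} gives an extension $H_1$ of $H$ with
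\[1_pH\subset V_pH_1\qquad\text{for }p\in P_v,\ v\in S\cap(\Gamma'\cup D).\]
Repeat this to obtain $H\subset H_1\subset H_2\subset\cdots$. The direct limit is covariant at all these vertices, which completes the induction.

If $\Gamma$ is infinite, choose an $(S\cap\Gamma_0)$-covariant extension of $H|_{\Gamma_0}$ for each finite $\Gamma_0$. Take their ultraproduct along an ultrafilter containing all tails of this directed family.
\end{proof}

\section{Dilation and Approximation}\label{sec.diln}

By Proposition \ref{prop.cover}, $\cA\rtimes^S_\alpha P$ is a $C^*$-cover of $\cA\rtimes^{iso}_\alpha P$. Hence there is a canonical surjection
\begin{equation}\label{eq.Phi}
\Phi:\cA\rtimes^S_\alpha P\to C^*_{env}(\cA\rtimes^{iso}_\alpha P).
\end{equation}
A module that comes from a unital $*$-representation of the envelope will be called an \emph{envelope module}. Such modules are $S$-covariant. Every module $H$ extends to an envelope module. Indeed, the theorems of Arveson and Stinespring express $H$ as a compression of one. The $V_p$ and the unitaries of $\cA$ compress to isometries, so they leave $H$ invariant.

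To prove that $\Phi$ is injective we must control adjoints in such extensions. In the next definition the inclusion $H\subset K$ need not intertwine the isometries.

\begin{definition}\label{df.lock}
Let $H$ be a module, $C\subset P_*\times H$ a finite set, and $\ep>0$. A \emph{$(C,\ep)$-approximant} of $H$ is a module $K$ that contains $H$ as a representation of $\cA$ and satisfies
\[\|V_p^Kh-V_p^Hh\|<\ep,\qquad\|(V_p^K)^*h-(V_p^H)^*h\|<\ep\qquad\text{for }(p,h)\in C.\]
A set $B\subset P_*\times H$ is \emph{lockable} if, for all $C$ and $\ep$, there is a $(C,\ep)$-approximant $K$ such that every extension $L$ of $K$ satisfies
\begin{equation}\label{eq.lock}
\|(V_p^L)^*h-(V_p^H)^*h\|<\ep\qquad\text{for }(p,h)\in B\cap C.
\end{equation}
An extension $L$ of a module $K$ \emph{respects} $B'\subset P_*\times K$ if $(V_p^L)^*k=(V_p^K)^*k$ for all $(p,k)\in B'$.
\end{definition}

\begin{lemma}\label{lm.transfer}
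Let $B\subset P_*\times H$. Suppose that for all $C$ and $\ep$ there are a $(C,\ep)$-approximant $K$ and a lockable set $B'\subset P_*\times K$ such that \eqref{eq.lock} holds for every extension $L$ of $K$ that respects $B'$. Then $B$ is lockable.
\end{lemma}

\begin{proof}
Fix $C,\ep,K,B'$. For each pair $i=(C',\ep')$, choose a $(C',\ep')$-approximant $K_i$ of $K$ witnessing that $B'$ is lockable. These form a net, and $K_i$ is eventually a $(C,\ep)$-approximant of $H$. Suppose that each such $K_i$ has an extension $L_i$ violating \eqref{eq.lock}. Let $L$ be the ultraproduct of the $L_i$ along an ultrafilter containing all tails. The diagonal embedding makes $L$ an extension of $K$ that respects $B'$. Since $C$ is finite, $L$ violates \eqref{eq.lock}, a contradiction.
\end{proof}

Let $E$ be a $\{w\}$-summand of a module $H$, and let $p\in P_w$. Put
\[\cW_p(E)=E\ominus\overline{\cA V_pE},\qquad\cD_p(E)=1_p\cW_p(E)=1_pE\ominus V_pE.\]
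The last equality follows from \eqref{eq.basic}. We have $E=V_pE\oplus(1-1_p)E\oplus\cD_p(E)$. So if $W$ is the representation of $P_w$ on any extension of $H|_{\{w\}}$, then
\begin{equation}\label{eq.defect}
W_p^*h-(V_p^H)^*h=W_p^*\pr_{\cD_p(E)}h\qquad\text{for }h\in E,
\end{equation}
where $\pr$ denotes orthogonal projection.

\begin{definition}
Let $\Lambda\subset\lk(w)$. A $\{w\}$-summand $E$ of a module is \emph{$(w,\Lambda)$-flat} if $E$ and all the spaces $\cW_p(E)$, $p\in P_w$, are invariant under $P_\Lambda$.
\end{definition}

Every module is $(w,\emptyset)$-flat. At the other extreme, a $(w,\lk(w))$-flat subspace can be dilated without disturbing the other vertices.

\begin{lemma}\label{lm.free}
Let $E\subset H$ be $(w,\lk(w))$-flat. There are an extension $L$ of $H$ and a submodule $L^+$ of $L$, orthogonal to $H$, with the following properties.
\begin{enumerate}
\item $H$ is a $(\Gamma\setminus\{w\})$-summand of $L$.
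\item For $p\in P_w$ and $h\in\cD_p(E)$, there is $\eta\in L\ominus H$ with $V_p\eta=h$. Moreover, $V_t\eta\in L^+$ whenever $t\in P_c$ is non-invertible and $c\notin\st(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm.ore} to the $\st(w)$-module $E$, with $Q=\{w\}$. The space $F_1=\tilde E\ominus E$ is the closure of $\bigcup_pJ_p\cD_p(E)$. By flatness and \eqref{eq.limit}, it is invariant under $P_{\lk(w)}$. On $H\oplus F_1=(H\ominus E)\oplus\tilde E$, let $P_{\lk(w)}$ act according to the first decomposition and $P_w$ according to the second. These actions extend the given ones on $H$ and on $\tilde E$, which span the space. So we obtain a $\st(w)$-module.

Glue it to $H|_{\Gamma\setminus\{w\}}$ along $F_0=H$, using Lemma \ref{lm.glue} with $\Gamma_1=\st(w)$ and $\Gamma_2=\Gamma\setminus\{w\}$. This gives an extension $L=H\oplus F_1\oplus F_2\oplus\cdots$ satisfying (1). Put $F_2^+=\Ind^+F_1\subset F_2$. For $n\geq2$ define $F_{n+1}^+\subset F_{n+1}$ by $F_n^+\oplus F_{n+1}^+=\Ind F_n^+$. Then $L^+=\bigoplus_{n\geq2}F_n^+$ is both a $\Gamma_1$-submodule and a $\Gamma_2$-submodule. Part (2) holds with $\eta=J_ph\in F_1$.
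\end{proof}

Our basic perturbation conjugates one factor of an amalgamated product, as in the bending of group representations \cite{JM1987}. Let $H,K$ be modules and $v\in\Gamma$. Let $\iota:H\to K$ identify $H|_{\lk(v)}$ with a $\lk(v)$-summand of $K$, and let $K_+$ be a submodule of $K$ orthogonal to $\iota H$. For $0<\theta<\pi/2$, let $u$ be the unitary on $H\oplus K$ that fixes $K\ominus\iota H$ and satisfies
\[uh=(\cos\theta)h+(\sin\theta)\iota h,\qquad u\iota h=-(\sin\theta)h+(\cos\theta)\iota h\qquad(h\in H).\]
It commutes with $\cA$ and $P_{\lk(v)}$. So replacing $V_t$ by $uV_tu^*$ for $t\in P_v$, and leaving the other vertex semigroups alone, gives a module $M_\theta$. We call it the \emph{bending at $v$}. Three properties are immediate.
\begin{itemize}
\item[(B1)] For small $\theta$, the module $M_\theta$ is a $(C,\ep)$-approximant of $H$.
\item[(B2)] $K_+$ is a submodule of $M_\theta$, with unchanged action.
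\item[(B3)] If $t\in P_v$ and $V_t^K\iota h\in K_+$, then $V_t^{M_\theta}u\iota h=V_t^K\iota h$.
\end{itemize}

\section{Main Result}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $P$ be the graph product of Ore semigroups $P_v$ over a graph $\Gamma$. Suppose that $G_v$ is amenable and $P_v\neq G_v$ for every $v\in N(\Gamma)$. Let $\alpha$ be an action of $P$ on a unital $C^*$-algebra $\cA$ by injective $*$-endomorphisms with hereditary ranges. Then, canonically,
\[C^*_{env}(\cA\rtimes^{iso}_\alpha P)=\cA\rtimes_\alpha^{\Gamma\setminus N(\Gamma)}P.\]
\end{theorem}

We first treat graphs that equal their core. \textbf{Up to and including Proposition \ref{prop.lock}, we assume that $G_v$ is amenable and $P_v\neq G_v$ for all $v$.} For $\Lambda\subset\lk(w)$, consider the statement
\begin{itemize}
\item[$R(w,\Lambda)$:] for every module $H$ and every $(w,\Lambda)$-flat $E\subset H$, the set $P_w\times E$ is lockable.
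\end{itemize}
The weakest of these statements is $R(w,\lk(w))$, and our aim is $R(w,\emptyset)$. Holes provide the starting point.

\begin{lemma}\label{lm.hole}
If $w$ lies on a hole, then $R(w,\lk(w))$ holds.
\end{lemma}

\begin{proof}
Let $c_0=w,c_1,\dots,c_{n-1}$ be the hole, put $v=c_1$, and choose non-invertible $t_i\in P_{c_i}$ for $1\leq i<n$. Given a $(w,\lk(w))$-flat $E\subset H$, take $L$ and $L^+$ from Lemma \ref{lm.free}. Inside $\hat K=\Ind_{\lk(v)}^\Gamma L$, form the submodules
\[K_+=\overline{\Ind L^++\Ind^+L},\qquad K=\overline{\Ind H+K_+}.\]
Let $\iota$ be the inclusion $H\subset L=L_e\subset\hat K$. Both submodules are direct sums of their components in the spaces $L_g$, and their components in $L_e$ are $L^+$ and $\iota H\oplus L^+$. Hence $\iota H$ is orthogonal to $K_+$ and is a $\lk(v)$-summand of $K$. Let $M_\theta$ be the bending at $v$.

Fix $p\in P_w$ and $h\in\cD_p(E)$. Put $t_0=p$, take $\eta\in L_e$ as in Lemma \ref{lm.free}(2), and let $\xi_i=V_{t_i}^{\hat K}\eta$. Then $\xi_0=\iota h$ and $\xi_2\in L^+$. For $i\neq0,2$ we have $c_i\notin\lk(v)$, so $\xi_i\in\Ind^+L$. Thus $\xi_1,\dots,\xi_{n-1}\in K_+$. In $K$ we have $V_{t_{i+1}}\xi_i=V_{t_i}\xi_{i+1}$, with indices modulo $n$. By (B2) and (B3), these relations survive in $M_\theta$, except that the first one becomes
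\[V_{t_1}u\iota h=V_p\xi_1.\]

Let $W$ be the representation of $P$ on an extension of $M_\theta$. Applying $W_{t_it_{i+1}}^*$ to the $i$-th relation gives
\[W_p^*u\iota h=W_{t_1}^*\xi_1=W_{t_2}^*\xi_2=\cdots=W_{t_{n-1}}^*\xi_{n-1}=W_p^*\iota h.\]
So $W_p^*$ annihilates $(\sin\theta)h+(1-\cos\theta)\iota h$, and $\|W_p^*h\|\leq\tan(\theta/2)\|h\|$. The result follows from \eqref{eq.defect} and (B1).
\end{proof}

The next lemma weakens the flatness assumption.

\begin{lemma}\label{lm.shrink}
Let $v,v'$ be non-adjacent neighbours of $w$, and let $\Lambda\subset\lk(w)$. Then $R(w,\Lambda)$ implies $R(w,\Lambda\cap\lk(v))$.
\end{lemma}

\begin{proof}
Let $E\subset H$ be $(w,\Lambda\cap\lk(v))$-flat. Let $M_\theta$ be the bending at $v$ with $K=\Ind_{\lk(v)}^\Gamma H$, $\iota H=H_e$ and $K_+=\Ind^+H$. Put
\[\Omega=\Sigma^+_{\lk(v)}\cap P_{\Lambda\cup\{v,v'\}},\qquad E'=\bigoplus_{g\in\Omega}E_g\subset K_+.\]

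\textbf{Claim}. $E'$ is $(w,\Lambda)$-flat in $M_\theta$.

\textit{Proof of Claim}. The bending changes neither the action of $P_w$ nor the action on $K_+$, so we may work in $K$. Let $p\in P_w\subset P_{\lk(v)}$ and $g\in\Omega$. Then $pg=gp$. So $V_p$ preserves $E_g$ and $(H\ominus E)_g$, and by Lemma \ref{lm.normal}(2) it preserves $K\ominus H_g$. Hence $E_g$ is a $\{w\}$-summand. Also
\[\overline{\cA V_pE_g}=\overline{\cA V_gV_pE}=\big(\overline{\cA V_pE}\big)_g,\]
so that $\cW_p(E')=\bigoplus_{g\in\Omega}\cW_p(E)_g$. For $q\in P_\Lambda$, Lemma \ref{lm.normal} gives $qg=g'r$ with $g'\in\Omega$ and $r\in P_{\Lambda\cap\lk(v)}$, because $v,v'\notin\lk(v)$. As $V_r$ preserves $E$ and $\cW_p(E)$, the operator $V_q$ maps $E_g$ into $E_{g'}$ and $\cW_p(E)_g$ into $\cW_p(E)_{g'}$. This proves the claim.

By hypothesis, $P_w\times E'$ is lockable. Let $W$ be the representation of $P$ on an extension of $M_\theta$ that respects this set. Choose non-invertible $t\in P_v$ and $t'\in P_{v'}$. For $p\in P_w$ and $h\in\cD_p(E)$, the vectors $V_t^K\iota h$ and $V_{t'}^K\iota h$ lie in $\cW_p(E')$, so $W_p^*$ annihilates them. They equal $W_tu\iota h$ and $W_{t'}\iota h$. Since $t$ commutes with $p$,
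\[W_p^*u\iota h=W_t^*W_p^*W_tu\iota h=0,\]
and similarly $W_p^*\iota h=0$. Now $h$ is a linear combination of $u\iota h$ and $\iota h$, so $W_p^*h=0$. The result follows from \eqref{eq.defect}, (B1) and Lemma \ref{lm.transfer}.
\end{proof}

We now pass from a vertex to its neighbours. This is the only use of amenability.

\begin{lemma}\label{lm.spread}
Let $c$ and $y$ be adjacent.
\begin{enumerate}
\item If $R(c,\Lambda)$ holds for some $\Lambda\subset\lk(c)\setminus\{y\}$, then $R(y,\lk(y))$ holds.
\item If $R(c,\emptyset)$ holds, then $R(y,\emptyset)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the same construction. Let $L$ be an extension of a module $H$. Make $L\otimes\ell^2(G_c)$ a module through $a\otimes I$ and $V_p\otimes\lambda_{\rho_c(p)}$, where $\lambda$ is the left regular representation. Consider the submodule
\[M=H\otimes\ell^2(G_c)+L\otimes\ell^2(P_c).\]
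Put $X=\{t^{-1}:t\in P_c\text{ non-invertible}\}$, which is disjoint from $P_c$. Every finite $Y\subset G_c$ has a right translate in $X$: choose $r\in P_c$ with $rY^{-1}\subset P_c$, and translate by $(tr)^{-1}$ with $t$ non-invertible. By amenability, there are therefore almost invariant unit vectors $\xi\in\ell^2(X)$. Embed $H$ in $M$ by $h\mapsto h\otimes\xi$. We have $\pr_M(x\otimes\xi)=\pr_Hx\otimes\xi$ for $x\in L$. It follows that $M$ is a $(C,\ep)$-approximant of $H$ when $\xi$ is sufficiently invariant. The embedding intertwines $P_y$ exactly.

Let $p\in P_y$, $\eta\in L\ominus H$ and $h=\pr_HV_p\eta$. For non-invertible $t\in P_c$, put $\zeta_t=V_t\eta\otimes\delta_e\in M$. Then
\[(V_t^M)^*\zeta_t=0,\qquad(V_t^M)^*V_p^M\zeta_t=h\otimes\delta_{t^{-1}}.\]
Let $W$ be the representation of $P$ on an extension of $M$ that respects all the pairs $(t,\zeta_t)$ and $(t,V_p^M\zeta_t)$. Then
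\[W_p^*(h\otimes\delta_{t^{-1}})=W_p^*W_t^*W_p\zeta_t=W_t^*\zeta_t=0\]
for all such $t$, and therefore
\begin{equation}\label{eq.vanish}
W_p^*(h\otimes\xi)=0.
\end{equation}

(1) Let $E\subset H$ be $(y,\lk(y))$-flat, and take $L$ from Lemma \ref{lm.free}. Then $L'=L\ominus H$ is a $(\Lambda\cup\{c\})$-summand of $L$. Put
\[E'=\bigoplus_{s\in P_c}\overline{\cA V_sL'}\otimes\delta_s\subset M.\]
For $r\in P_c$, the operator $V_r^M$ maps the $s$-th summand into the $rs$-th. Its adjoint annihilates the $s$-th summand if $s\notin rP_c$, and maps the $rs$-th into the $s$-th by \eqref{eq.basic}. So $E'$ is a $\{c\}$-summand of $M$, and $\cW_r(E')$ is the sum of the summands with $s\notin rP_c$. Every summand is invariant under $P_\Lambda$. Thus $E'$ is $(c,\Lambda)$-flat, and $P_c\times E'$ is lockable.

Let $p\in P_y$ and $h\in\cD_p(E)$, and write $h=V_p\eta$ with $\eta\in L'$. Then $\zeta_t\in E'$. The pair $(t,V_p^M\zeta_t)$ is respected by every extension, because $V_p^M\zeta_t=V_t^M(h\otimes\delta_{t^{-1}})$. Hence \eqref{eq.vanish} holds in every extension that respects $P_c\times E'$. Now apply \eqref{eq.defect} and Lemma \ref{lm.transfer}.

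(2) Let $B$ be the set of all pairs $(p,\pr_HV_p\eta)$, where $p\in P_y$, $L$ is an extension of $H$, and $\eta\in L\ominus H$. Note that $(V_p^H)^*h=0$ for $(p,h)\in B$. Any $n$ pairs in $B$, coming from vectors $\eta_j\in L_j$, come from a single extension: embed $H$ in $\bigoplus_jL_j$ by $x\mapsto n^{-1/2}(x,\dots,x)$ and use the vectors $n^{1/2}\eta_j$. Given $C$, choose $L$ in this way for $B\cap C$ and form $M$. The set $P_c\times M$ is lockable, so \eqref{eq.vanish} and Lemma \ref{lm.transfer} show that $B$ is lockable.

Now let $L$ be any extension of $H$ that respects $B$. For $p\in P_y$, $\eta\in L\ominus H$ and $h=\pr_HV_p\eta$, we get
\[\|h\|^2=\langle\eta,(V_p^L)^*h\rangle=0.\]
So $H$ is a $\{y\}$-summand of $L$, which means that $L$ respects $P_y\times H$. By Lemma \ref{lm.transfer} with $K=H$, the set $P_y\times H$ is lockable.
\end{proof}

\begin{proposition}\label{prop.lock}
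If $\Gamma$ is finite and connected and $N(\Gamma)=\Gamma$, then $P_*\times H$ is lockable for every module $H$.
\end{proposition}

\begin{proof}
If $z\neq w$ have the same star, delete $z$ and replace $P_w$ by $P_w\times P_z$. This leaves $P$ unchanged, enlarges $P_*$, and preserves the hypotheses by Lemma \ref{lm.core}(3). So we may assume that distinct vertices have distinct stars.

The set of $w$ for which $R(w,\lk(w))$ holds contains all holes, by Lemma \ref{lm.hole}. Suppose that it contains $c$, and let $y,y'$ be non-adjacent neighbours of $c$. Lemma \ref{lm.shrink} gives $R(c,\lk(c)\cap\lk(y))$, and then Lemma \ref{lm.spread}(1) gives $R(y,\lk(y))$. The same holds for $y'$. So the set is closed, and it equals $\Gamma$.

Choose $w$ whose star is maximal under inclusion. For each $v\in\lk(w)$ we have $\st(w)\not\subset\st(v)$, so some $v'\in\lk(w)$ is non-adjacent to $v$. Applying Lemma \ref{lm.shrink} once for each $v\in\lk(w)$ yields $R(w,\emptyset)$. By Lemma \ref{lm.spread}(2) and connectedness, $R(y,\emptyset)$ holds for all $y$.

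Finally, if $B\subset P_*\times H$ is lockable, then so is $B\cup(P_y\times H)$. To see this, apply Lemma \ref{lm.transfer} with an approximant $K$ witnessing that $B$ is lockable and with $B'=P_y\times K$. Adding the vertices one at a time finishes the proof.
\end{proof}

To apply this to a component of the core, we absorb its neighbours into the coefficient algebra.

\begin{lemma}\label{lm.absorb}
Let $Q$ and $D$ be as in Lemma \ref{lm.ore}, and put $\cB=\cA\rtimes^*_\alpha P_Q$. There is an action $\beta$ of $P_D$ on $\cB$ by injective $*$-endomorphisms with hereditary ranges, such that the modules over $(\cB,P_D,\beta)$ are exactly the $Q$-covariant $(Q\cup D)$-modules.
\end{lemma}

\begin{proof}
Let $p\in P_D$ and $x\in P_Q$. Since $1_{xp}=1_{px}\leq1_p$, the element $V_x1_p=1_{xp}V_x$ lies in $1_p\cB1_p$. The maps $a\mapsto\alpha_p(a)$ and $x\mapsto V_x1_p$ form a covariant representation in this corner. They define an endomorphism $\beta_p$ of $\cB$, and $\beta_p\beta_q=\beta_{pq}$.

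If $rx=sy$ in $P_Q$, then $V_xV_y^*=V_r^*1_{sy}V_s$. So the elements $V_x^*aV_y$ span a dense subspace of $\cB$. Since
\[1_pV_x^*aV_y1_p=\beta_p\big(V_x^*\alpha_{p^{-1}}(a)V_y\big),\]
the range of $\beta_p$ is $1_p\cB1_p$, which is hereditary.

In a $Q$-covariant $(Q\cup D)$-module we have $\beta_p(V_x)V_p=V_pV_x$ and
\[\beta_p(V_x^*)V_p=V_x^*1_{px}V_p=V_x^*V_pV_xV_x^*=V_pV_x^*.\]
Hence it is a module over $(\cB,P_D,\beta)$. Conversely, right covariance for $\beta$ gives $V_pa=\alpha_p(a)V_p$ and $V_pV_x=V_x1_pV_p=V_xV_p$.

For injectivity, induce a faithful representation of $\cB$ from $Q$ to $Q\cup D$, and take a $Q$-covariant extension. On the resulting module, $\cB$ acts faithfully and $b=V_p^*\beta_p(b)V_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $H$ be an $S$-covariant module, $C\subset P_*\times H$ a finite set, and $\ep>0$. We claim that $H$ has a $(C,\ep)$-approximant that is an envelope module.

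By Lemma \ref{lm.core}(2), choose a finite $\Gamma_0$ that contains the vertices occurring in $C$ and satisfies $N(\Gamma_0)=N\cap\Gamma_0$. Put $S_0=S\cap\Gamma_0$. Let $D_1,\dots,D_m$ be the components of $N(\Gamma_0)$, and let $Q_j\subset S_0$ be their cliques of neighbours in $\Gamma_0$. Let $C_j$ be the set of $(p,h)\in C$ with $p\in P_{D_j}$. By Lemma \ref{lm.core}(1) and Lemma \ref{lm.absorb}, Proposition \ref{prop.lock} applies to $H$ as a module over $(\cA\rtimes_\alpha^*P_{Q_j},P_{D_j},\beta)$. It gives a $Q_j$-covariant $(Q_j\cup D_j)$-module $K_j$, containing $H|_{Q_j}$ as a $Q_j$-summand, all of whose $Q_j$-covariant extensions are $(C_j,\ep)$-approximants of $H|_{Q_j\cup D_j}$.

Put $M_0=H|_{\Gamma_0}$. Using Lemma \ref{lm.glue}, let $M_j$ be obtained by gluing $K_j$ to $M_{j-1}|_{\Gamma_0\setminus D_j}$ along the $Q_j$-summand $H$. Then $M_m$ contains $H|_{S_0}$ as an $S_0$-submodule and each $K_j$ as a $(Q_j\cup D_j)$-submodule. Let $L$ be an envelope module extending $\Ind_{\Gamma_0}^\Gamma M_m$. It is $S$-covariant, so the required inequalities hold on each $C_j$. The remaining pairs in $C$ have $p\in P_{S_0}$. For these there is no error, because the covariant submodule $H|_{S_0}$ is an $S_0$-summand of $L$. This proves the claim.

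We obtain a net of envelope modules $L_i$ such that $V_p^{L_i}h\to V_p^Hh$ and $(V_p^{L_i})^*h\to(V_p^H)^*h$ for all $p\in P_*$ and $h\in H$. Let $x$ be a $*$-polynomial in $\cA$ and the $V_p$. By induction on the length of monomials, $\|x^{L_i}h-x^Hh\|\to0$ for all $h\in H$. Hence $\|x^H\|\leq\|\Phi(x)\|$. Since $H$ was arbitrary, the map $\Phi$ in \eqref{eq.Phi} is isometric.
\end{proof}

Following \cite{Arveson2011}, we call an operator algebra \emph{hyperrigid} if each $*$-representation of its envelope is the only unital completely positive extension of its restriction to the algebra.

\begin{corollary}\label{cor.chordal}
For each system as in Theorem \ref{thm.main} with $\cA\neq0$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is chordal.
\item $\cA\rtimes^*_\alpha P$ is canonically the $C^*$-envelope of $\cA\rtimes^{iso}_\alpha P$.
\item The canonical map $\cA\rtimes^{iso}_\alpha P\to\cA\rtimes^*_\alpha P$ is completely isometric.
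\item $\cA\rtimes^{iso}_\alpha P$ is hyperrigid.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm.main} shows that (1) implies (2), and (2) clearly implies (3). Also (2) implies (4). Indeed, the Stinespring dilation of a unital completely positive extension is an extension of modules, and covariant submodules are summands.

Suppose that (1) fails, and choose $c\in N$ and a non-invertible $t\in P_c$. A non-zero $S$-covariant module $H$ exists by Lemma \ref{lm.ind} and Proposition \ref{prop.cover}. With the action $V_p\otimes\lambda_{\rho_c(p)}$, both $H\otimes\ell^2(G_c)$ and its submodule $H\otimes\ell^2(P_c)$ are $S$-covariant. By the theorem, they are envelope modules. The submodule does not reduce $V_t\otimes\lambda_t$. Hence $V_tV_t^*\neq1_t$ in the envelope, which rules out (3). The compression of the larger representation agrees with the smaller one on $\cA\rtimes^{iso}_\alpha P$ but not on $V_tV_t^*$, which rules out (4).
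\end{proof}

\section{Examples and Counterexamples}\label{sec.ex}

\subsection{Right-Angled Artin Monoids}

Let $P_v=\mathbb{N}$ for all $v$. Then Theorem \ref{thm.main} applies to every graph. We write $V_v$ for the isometry of the generator of $P_v$.

\begin{example}\label{ex.free}
Let $\Gamma$ be connected and triangle-free. If it is a tree, then \eqref{eq.Li} holds. Otherwise a shortest cycle is a hole, and $N=\Gamma$ because any two neighbours of a vertex are non-adjacent. In that case the envelope is all of $\cA\rtimes^\emptyset_\alpha P$. This applies to $\mathbb{F}_m^+\times\mathbb{F}_n^+$ for $m,n\geq2$.
\end{example}

\begin{example}
Let $\cA=\mathbb{C}$, and let $\Gamma$ be a square together with a vertex $z$ adjacent to its four corners. The core is the square. The only new relation in the envelope is that $V_z$ is unitary. Now add a vertex $y$ adjacent to just one corner $c$. Since $y$ and $z$ are non-adjacent neighbours of $c$, the core becomes the whole graph. No generator is then unitary in the envelope, although $y$ and $z$ lie on no hole.
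\end{example}

\begin{example}
The action of $P$ on the diagonal $\cD_P$ of Nica's algebra $C^*(P)$ is injective with hereditary ranges, and $\cD_P\rtimes^*_\alpha P=C^*(P)$ \cite{LR1996}. For abelian $P$, it is shown in \cite{Li2020} that $C^*(P)$ is the envelope of $\cD_P\rtimes_\alpha^{iso}P$. By Corollary \ref{cor.chordal}, this holds for a right-angled Artin monoid exactly when its graph is chordal.
\end{example}

\subsection{The Hypotheses on the Action}

Over Ore semigroups, no hypothesis on the endomorphisms is needed \cite{DFK2017}. For graph products, neither injectivity nor hereditary range can be omitted.

\begin{example}
Let $G$ be a non-amenable group acting on a compact space $Z$ with no invariant probability measure. The semigroup $P=G\times\mathbb{F}_2^+$ is a graph product over a path, so its core is empty. Put
\[X_0=\mathbb{Z}\cup\{\pm\infty\},\qquad X=X_0\sqcup\big(X_0\times Z\times\{0,1,\dots,\infty\}\big).\]
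Let $G$ act on the coordinate $Z$ only. On $X_0$, put $\sigma_1(x)=x+1$ and $\sigma_2(x)=\min\{x,0\}$. Off $X_0$, let $\sigma_1$ be the identity, and put $\sigma_2(x,z,0)=x$ and $\sigma_2(x,z,k)=(x,z,k-1)$ for $k>0$. Both maps are equivariant continuous surjections. So $\alpha_i(f)=f\circ\sigma_i$ defines an injective unital action of $P$ on $C(X)$.

Consider the module $\ell^2(\{n\in\mathbb{Z}:n\leq0\})$ with $f\delta_n=f(n)\delta_n$, $V_1\delta_n=\delta_{n-1}$, and $V_2=V_g=I$. Suppose that $V_1$ is unitary on some extension. Then $\eta=V_1^*\delta_0$ is a $G$-fixed unit vector with $f\eta=f(1)\eta$. The vector $V_2\eta$ gives a $G$-invariant probability measure on $\sigma_2^{-1}(1)\cong Z$, a contradiction. So $V_1$ is not unitary in the envelope.

The same argument applies to the non-injective action of $\mathbb{F}_2^+$ on $C(X_0)$, where $\sigma_2^{-1}(1)$ is empty. If $\alpha_2$ is replaced there by multiplication by the characteristic function of $[-\infty,0]$, the argument is unchanged and all ranges are ideals.
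\end{example}

\subsection{The Hypotheses on the Semigroup}

Amenability in the core cannot be omitted.

\begin{example}
Let $G$ be an infinite hyperbolic group with property (T). It has a non-zero homogeneous quasimorphism $\tau$ \cite{EF1997}, say of defect $d$. Then $R=\{e\}\cup\{g:\tau(g)>d\}$ is a semigroup with $R\neq G=R^{-1}R$. Let $\Gamma$ be a square with one more vertex $y$, adjacent only to the corner $c$. Then $N=\Gamma$. Take $P_c=R$, all other $P_v=\mathbb{N}$, and $\cA=\mathbb{C}$.

Let $Y\subset R$ be a finite generating set of $G$ containing $e$. Isometric representations of $R$ extend to unitary representations of $G$. So by property (T), the powers of $|Y|^{-1}\sum_{s\in Y}V_s$ converge in $\mathbb{C}\rtimes^{iso}P$ to an element $k$, which acts on each module as the projection onto the $R$-fixed vectors. It commutes with $V_y$, and $kH$ is $(y,\lk(y))$-flat in every module $H$. Iterating Lemma \ref{lm.free} gives an extension on which $k(1-V_yV_y^*)=0$. This relation therefore holds in the envelope. It fails in $\mathbb{C}\rtimes^\emptyset P$: let $V_y$ be the unilateral shift and let the other vertices act trivially.
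\end{example}

The most natural strengthening of Theorem \ref{thm.main} would say that, for every cancellative semigroup, the envelope is obtained by imposing $V_pV_p^*=1_p$ for $p$ in some subset of $P$. This is false, even for the trivial action of a subsemigroup of a group.

\begin{proposition}\label{prop.general}
Let $F=\mathbb{F}_2^+\times\mathbb{F}_2^+$, let $I=\mathbb{Z}\times(F\setminus\{e\})$, and let $P=I\cup\{(0,e)\}\subset\mathbb{Z}\times F$. In $C^*_{env}(\mathbb{C}\rtimes^{iso}P)$, no $V_x$ with $x\in I$ is unitary. Nevertheless, the envelope is a proper quotient of the universal $C^*$-algebra of isometric representations of $P$.
\end{proposition}

\begin{proof}
Let $V$ be an isometric representation of $P$ on $H$. Let $L$ be the space of functions $\phi:I\to H$ with $\phi(qx)=V_q\phi(x)$ for all $q\in P$. For $\phi,\psi\in L$, the number $\langle\phi(x),\psi(x)\rangle$ is the same at $(n,p)$ and at $(n',p')$ whenever $Fp\cap Fp'\neq\emptyset$. Every $p\neq e$ is a left multiple of a generator, and the graph of $F$ is connected. So this number does not depend on $x$, and it makes $L$ a Hilbert space.

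The formula $(W_g\phi)(x)=\phi(xg)$ defines an isometric representation of $\mathbb{Z}\times F$ on $L$. It extends $V$ through $h\mapsto(V_xh)_{x\in I}$. Since $W_{(n,e)}$ is unitary, $W_{(n,p)}$ and $W_{(0,p)}$ have the same range. Consequently
\[V_{(n,p)}V_{(n,p)}^*=V_{(0,p)}V_{(0,p)}^*\qquad(p\neq e)\]
in the envelope. For $n\neq0$ this fails in the left regular representation of $P$, because $(n,p)\notin(0,p)P$.

If $V_{(n,p)}$ were unitary in the envelope, then so would be $V_{(0,p)}$. Given an isometric representation of $F$, pull it back to $P$, extend it to a representation of the envelope, and restrict to $\{0\}\times F$. This would produce an extension in which $V_p$ is unitary. Then $V_p$ would be unitary in $C^*_{env}(\mathbb{C}\rtimes^{iso}F)$, contrary to Example \ref{ex.free}.
\end{proof}

\begin{remark}
The theorem also fails as stated if groups are allowed in the core. The semigroup $\mathbb{F}_2\times\mathbb{F}_2^+$ is a graph product over a square, but its isometric representations all extend to unitary ones: double the representation of $\mathbb{F}_2$, and replace each free isometry $V$ by $\left[\begin{smallmatrix}V&I-VV^*\\0&V^*\end{smallmatrix}\right]$. A statement allowing such vertices would need a different notion of core, which we do not determine here.
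\end{remark}

\end{document}
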